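\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\link}{\operatorname{link}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tH}{\widetilde H}

\begin{document}
\title[Sharp multiplicity bounds for Stanley--Reisner rings]
{Sharp multiplicity bounds for Cohen--Macaulayness and vertex decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that an equidimensional Stanley--Reisner ring of codimension $c$ in $n$ variables satisfying Serre's condition $(S_r)$ is Cohen--Macaulay once its multiplicity is at least $\binom nc-(r+1)c+r$, and that a Cohen--Macaulay complex with at least $\binom nc-5c+6$ facets is vertex decomposable. Both bounds are sharp.
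\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$, and let $S=k[X_1,\ldots,X_n]$ carry the standard grading. Let $\Delta$ be a simplicial complex on $V=[n]$, with Stanley--Reisner ring $k[\Delta]=S/I_\Delta$. We do not require every element of $V$ to be a vertex. Write $d=\dim k[\Delta]=\dim\Delta+1$ and $c=n-d$. The multiplicity $e(k[\Delta])$ counts the faces with $d$ elements. As in \cite{DNSVW}, a $d$-subset of $V$ that is not a face is called an \textit{antifacet}, so there are $\binom nc-e(k[\Delta])$ antifacets.

For $r\ge1$, we say that $\Delta$ \textit{satisfies $(S_r)$} if it is pure and $k[\Delta]$ satisfies Serre's condition $(S_r)$. Thus $(S_1)$ is purity, and for $r\ge d$ the condition is Cohen--Macaulayness. A pure complex $\Delta$ is \textit{vertex decomposable} \cite{PB} if it is a simplex, or if it has a vertex $u$ whose link and deletion are both vertex decomposable, the deletion having the same dimension as $\Delta$. Such a complex is shellable, hence Cohen--Macaulay over every field. Our general reference is \cite{BH}.

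Terai and Yoshida \cite[Theorems 2.1 and 3.1]{TY1} showed that $k[\Delta]$ is Cohen--Macaulay if $e(k[\Delta])\ge\binom nc-c$, or if $\Delta$ is pure and $e(k[\Delta])\ge\binom nc-2c+1$. To our knowledge, this has been extended in two directions. In \cite{TY2} the same authors treated complexes satisfying $(S_2)$, with the bound $\binom nc-3c+2$. Dochtermann, Nair, Schweig, Van Tuyl and Woodroofe \cite{DNSVW} proved that a pure complex with at least $\binom nc-2c+1$ facets is even vertex decomposable. We obtain the optimal bounds in both directions, for every $r$. By an \textit{extremal sphere} we mean a stacked sphere or an arbitrary triangulation of the $2$-sphere.

\medskip\noindent
{\bf Theorem \ref{Main1}.}
Let $c\ge2$ and $r\ge1$, and let $\Delta$ satisfy $(S_r)$. If
\[
e(k[\Delta])\ge\binom nc-(r+1)c+r,
\]
then $k[\Delta]$ is Cohen--Macaulay. If the multiplicity is one less than this bound, then $k[\Delta]$ fails to be Cohen--Macaulay exactly when the complements of the antifacets are the facets of an extremal $(c-1)$-sphere with $c+r+1$ vertices.

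\medskip\noindent
{\bf Theorem \ref{Main2}.}
Let $k[\Delta]$ be Cohen--Macaulay. If $e(k[\Delta])\ge\binom nc-5c+6$, or if some element of $V$ lies in at most four antifacets, then $\Delta$ is vertex decomposable.

\medskip
The first bound is sharp whenever $c\ge2$ and $r<d$, and the second whenever $c,d\ge3$. Outside these ranges no bound is needed. Together, the theorems show that ``Cohen--Macaulay'' can be replaced by ``vertex decomposable'' in the first assertion of Theorem \ref{Main1} when $r\le3$. For $r\ge4$ it cannot.

The case $c=2$ indicates where the first bound comes from. There the complements of the antifacets are the edges of a graph. A pure complex is Cohen--Macaulay if and only if this graph is chordal \cite{ER}, while $(S_r)$ excludes induced cycles of lengths $4,\ldots,r+2$. So the smallest obstruction is a polygon with $r+3$ edges. For larger $c$, the polygon is replaced by an extremal sphere.

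As in \cite{TY1}, we pass to the Alexander dual, where the first bound reads as follows.

\medskip\noindent
{\bf Theorem \ref{AD-Main1}.}
Let $I\subset S$ be a squarefree monomial ideal generated in degree $c\ge2$, and let $r\ge1$. Suppose that $\beta_{i,l}(S/I)=0$ whenever $i\le r$ and $l\ge i+c$. If at most $(r+1)c-r$ squarefree monomials of degree $c$ lie outside $I$, then $I$ has a linear resolution.

\medskip
The key step is a lower bound theorem for all face numbers of minimal cycles over any field (Theorem \ref{Key}). The corresponding theorem is due to Barnette \cite{Ba} and Kalai \cite{Ka} for manifolds, and to Tay \cite{Ta} for pseudomanifolds. For minimal cycles, the bound on the number of edges is due to Fogelsanger \cite{Fo}. The bounds on the other face numbers were conjectured, over $\mathbb F_2$, by Cruickshank, Jackson and Tanigawa \cite[Conjecture 8.3]{CJT}. We prove all of their inequalities, and their equality statement for the number of facets. We do not treat equality for faces of lower dimension.

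The proof follows Castelnuovo's method of cutting down to a finite set of points; an analogy with projective varieties was already pointed out in \cite{TY1}. Our points need not be in general position. In its place we use the linear version of Kneser's theorem proved by Mirandola and Z\'emor \cite{MZ}. The same set of points is used to prove Theorem \ref{Main2}.

The examples showing that the bounds are sharp are collected in the final section.

\section{Complexes $\Delta$ with $e(k[\Delta])\ge\binom nc-(r+1)c+r$}

We abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$, and put $X_G=\prod_{v\in G}X_v$. The restriction of a complex $\Gamma$ to a set $W$ is denoted by $\Gamma_W$. Homology has coefficients in $k$. This section is devoted to the following theorem.

\begin{thm}\label{Main1}
Let $c\ge2$ and $r\ge1$, and let $\Delta$ satisfy $(S_r)$.
\begin{enumerate}
\item If $e(k[\Delta])\ge\binom nc-(r+1)c+r$, then $k[\Delta]$ is Cohen--Macaulay.
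\item If $e(k[\Delta])=\binom nc-(r+1)c+r-1$, then $k[\Delta]$ is not Cohen--Macaulay if and only if the complements of the antifacets are the facets of an extremal $(c-1)$-sphere with $c+r+1$ vertices.
\end{enumerate}
\end{thm}

Let $\Gamma=\Delta^*=\{G\subseteq V: V\setminus G\notin\Delta\}$ be the Alexander dual of $\Delta$. The ideal $I_\Gamma$ is generated by the monomials $X_{V\setminus F}$, where $F$ runs over the facets of $\Delta$. Every set with fewer than $c$ elements is a face of $\Gamma$. We denote by $\cN$ the family of faces of $\Gamma$ with exactly $c$ elements. These are the complements of the antifacets, so
\[
|\cN|=\binom nc-e(k[\Delta]).
\]

In the next proposition, the first equivalence in (1) is due to Eagon and Reiner \cite{ER}. The first equivalence in (2) is \cite[Corollary 3.7]{Ya} for $r\ge2$ and is clear for $r=1$. The others follow from Hochster's formula $\beta_{i,l}(k[\Gamma])=\sum_{|W|=l}\dim\tH_{l-i-1}(\Gamma_W)$.

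\begin{prop}\label{Dual}
Let $c\ge1$.
\begin{enumerate}
\item $k[\Delta]$ is Cohen--Macaulay $\iff$ $I_\Gamma$ has a $c$-linear resolution $\iff$ $\tH_j(\Gamma_W)=0$ for all $j\ge c-1$ and all $W\subseteq V$.
\item $\Delta$ satisfies $(S_r)$ $\iff$ $\beta_{i,l}(k[\Gamma])=0$ for $i\le r$ and $l\ge i+c$ $\iff$ $\tH_j(\Gamma_W)=0$ whenever $j\ge c-1$ and $|W|\le j+r+1$.
\end{enumerate}
\end{prop}

Hence Theorem \ref{Main1}(1) is equivalent to the following statement.

\begin{thm}[\textbf{Alexander dual version of Theorem \ref{Main1}(1)}]\label{AD-Main1}
Let $I\subset S$ be a squarefree monomial ideal generated in degree $c\ge2$, and let $r\ge1$. Suppose that $\beta_{i,l}(S/I)=0$ whenever $i\le r$ and $l\ge i+c$. If at most $(r+1)c-r$ squarefree monomials of degree $c$ lie outside $I$, then $I$ has a linear resolution.
\end{thm}

For a family $\cF$ of $q$-subsets of $V$, we identify $k^{\cF}$ with the space of simplicial chains supported on $\cF$. Let $Z(\cF)\subseteq k^{\cF}$ be the subspace of cycles. We call $\cF$ a \textit{minimal cycle} if it is minimal under inclusion subject to $Z(\cF)\ne0$. Equivalently, $\cF$ is nonempty and $Z(\cF)$ is spanned by one chain all of whose coefficients are nonzero. Let $f_{j-1}(\cF)$ be the number of $j$-sets contained in some member of $\cF$, and put $\cF_v=\{F-v: v\in F\in\cF\}$.

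Both theorems will be deduced from the following one.

\begin{thm}\label{Key}
Let $q\ge2$, and let $\cF$ be a minimal cycle of $q$-sets with $q+s$ vertices. Then
\begin{align}
f_{j-1}(\cF)&\ge\binom qj+s\binom q{j-1}\qquad(1\le j\le q-1),\label{LB1}\\
|\cF|&\ge(q-1)s+2.\label{LB2}
\end{align}
If equality holds in \eqref{LB2}, then $\cF$ is the set of facets of an extremal sphere.
\end{thm}

\begin{proof}[Proof of Theorems \ref{Main1} and \ref{AD-Main1}, assuming Theorem \ref{Key}]
Suppose that $\Delta$ satisfies $(S_r)$ and is not Cohen--Macaulay. Then $\tH_j(\Gamma_W)\ne0$ for some $W$ and some $j\ge c-1$. Every cycle is a sum of cycles supported on minimal cycles inside its support. So there is a minimal cycle $\cF\subseteq\Gamma_W$ of $q$-sets, where $q=j+1\ge c$, whose cycle does not bound in $\Gamma_W$. Let $U$ be the vertex set of $\cF$. Then $\tH_j(\Gamma_U)\ne0$, and Proposition \ref{Dual}(2) gives $s:=|U|-q\ge r+1$.

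Every $c$-set contained in a member of $\cF$ belongs to $\cN$. If $q=c$, then \eqref{LB2} yields
\begin{equation}\label{count}
|\cN|\ge|\cF|\ge(c-1)(r+1)+2=(r+1)c-r+1.
\end{equation}
If $q>c$, then \eqref{LB1} yields $|\cN|\ge c+1+(r+1)\binom{c+1}2$, which is strictly larger than the right side of \eqref{count}. This proves Theorem \ref{Main1}(1), and with it Theorem \ref{AD-Main1}.

If moreover $|\cN|=(r+1)c-r+1$, then $q=c$, $s=r+1$, $\cN=\cF$, and equality holds in \eqref{LB2}. So $\cN$ is the set of facets of an extremal sphere with $c+r+1$ vertices.

Conversely, let $\cN$ be of this form. A sphere with more than $c+1$ vertices and dimension $c-1$ does not contain the boundary of a $c$-simplex. Hence $\dim\Gamma=c-1$ and $\tH_{c-1}(\Gamma)=Z(\cN)\ne0$, so $k[\Delta]$ is not Cohen--Macaulay.
\end{proof}

We now prepare for the proof of Theorem \ref{Key}. The following construction applies to any nonempty family $\cF$ of $q$-subsets of $V$ with $q\ge2$. Dimensions of homology groups do not change under field extension, so we assume from now on that $k$ is infinite.

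Choose a $(q-1)\times n$ matrix $\Theta$ over $k$ all of whose minors are nonzero. Regard its rows as linear forms $\theta_1,\ldots,\theta_{q-1}\in S$. Let $a_v\in k^{q-1}$ be its columns, and let $\Theta_G$ be the submatrix with columns in $G$. For $F\in\cF$, define $p_F\in k^V$ by
\[
p_F(v)=[F:F-v]\det\Theta_{F-v}\quad(v\in F),\qquad p_F(v)=0\quad(v\notin F),
\]
where $[F:G]$ is the coefficient of $G$ in $\partial F$. The vector $p_F$ has support $F$. By Cramer's rule it spans $k^F\cap\ker\Theta$.

Evaluation at the vectors $p_F$ maps $S$ to $k^{\cF}$, which is a ring under coordinatewise multiplication. We use the same symbol for a form and its image. Let $C^i\subseteq k^{\cF}$ be the image of the forms of degree $i$, so that $C^i=C^{i-1}C^1$. Put
\[
h_0=1,\qquad h_i=\dim C^i-\dim C^{i-1}\quad(i\ge1).
\]
Then $(h_i)$ is the Hilbert function of an Artinian reduction of the homogeneous coordinate ring of the points $p_F$.

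Finally, put $\pi_F=\prod_{v\in F}p_F(v)$ and consider the nondegenerate bilinear form
\[
\langle y,g\rangle=\sum_{F\in\cF}\frac{y_Fg_F}{\pi_F}\qquad(y,g\in k^{\cF}).
\]
It satisfies $\langle xy,g\rangle=\langle y,xg\rangle$. These weights are familiar from the formula for the degree map of a simplicial cycle; see \cite{KX}. The first lemma is standard.

\begin{lemma}\label{Sqfree}
Let $0\le t\le q-1$. Modulo $(\theta_1,\ldots,\theta_t)$, a monomial $M$ of degree at most $t+1$ is a linear combination of squarefree monomials of the same degree whose supports contain that of $M$.
\end{lemma}

\begin{proof}
Suppose that $X_u^2$ divides $M$, and let $G$ be the support of $M$. Then $|G|\le t$. By the choice of $\Theta$, the variable $X_u$ is congruent to a linear combination of the $X_w$ with $w\notin G$. Substituting this for one factor $X_u$ gives monomials whose supports strictly contain $G$. Now repeat.
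\end{proof}

\begin{lemma}\label{Points}
The following hold.
\begin{enumerate}
\item $(C^{q-1})^\perp=Z(\cF)$.
\item $h_{q-1}\ge\sum_{v\in V}\dim Z(\cF_v)-q\dim Z(\cF)$.
\item $f_{j-1}(\cF)\ge\sum_{i=0}^jh_i\binom{q-i}{j-i}$ for $1\le j\le q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a $(q-1)$-set $G$ and a chain $y\in k^{\cF}$ we have
\begin{equation}\label{pair}
\langle y,X_G\rangle=\sum_{v\notin G,\ G+v\in\cF}\frac{y_{G+v}}{p_{G+v}(v)}=\frac{(\partial y)_G}{\det\Theta_G}.
\end{equation}
The $X_G$ span $C^{q-1}$ by Lemma \ref{Sqfree}, so the assertion follows.

(2) Identify $Z(\cF_v)$ with the space of chains $y\in k^{\cF}$ that are supported on the members containing $v$ and satisfy $(\partial y)_G=0$ for all $G\ni v$. For such a chain $y$ and a monomial $M$ of degree $q-2$, Lemma \ref{Sqfree} and \eqref{pair} give $\langle X_vy,M\rangle=\langle y,X_vM\rangle=0$. We thus have a linear map
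\[
\Phi\colon\bigoplus_{v\in V}Z(\cF_v)\longrightarrow(C^{q-2})^\perp,\qquad(y^v)_v\longmapsto\sum_vX_vy^v.
\]
Let $(y^v)_v\in\ker\Phi$. For each $F\in\cF$ we have $\sum_{v\in F}p_F(v)y^v_F=0$, so $(y^v_F)_{v\in F}$ lies in the row space of $\Theta_F$. Hence there is a unique $\eta_F\in k^{q-1}$ such that $y^v_F=\eta_F\cdot a_v$ for all $v\in F$. For a $(q-1)$-set $G$ and $v\in G$,
\[
0=(\partial y^v)_G=\Bigl(\sum_{F\supset G}[F:G]\,\eta_F\Bigr)\cdot a_v.
\]
The vectors $a_v$ with $v\in G$ form a basis of $k^{q-1}$, so the sum in parentheses is zero. In other words, each of the $q-1$ coordinates of $(\eta_F)_F$ is a cycle. Since $(\eta_F)_F$ determines $(y^v)_v$, we get $\dim\ker\Phi\le(q-1)\dim Z(\cF)$. Therefore
\[
|\cF|-\dim C^{q-2}\ge\sum_v\dim Z(\cF_v)-(q-1)\dim Z(\cF).
\]
Now subtract the equality $|\cF|-\dim C^{q-1}=\dim Z(\cF)$ given by (1).

(3) For $0\le t\le q-1$, let $B^{(t)}$ be the reduced coordinate ring of the union of the linear spaces
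\[
k^F\cap\{\theta_1=\cdots=\theta_t=0\}\qquad(F\in\cF),
\]
each of which has dimension $q-t$. The Hilbert series of $B^{(q-1)}$ is $\sum_ih_i\lambda^i/(1-\lambda)$.

For $t<q-1$, the form $\theta_{t+1}$ vanishes identically on none of these spaces, so it is a nonzerodivisor on $B^{(t)}$. Moreover, $B^{(t)}/\theta_{t+1}B^{(t)}$ surjects onto $B^{(t+1)}$. By descending induction, the Hilbert series of $B^{(t)}$ is coefficientwise at least $\sum_ih_i\lambda^i/(1-\lambda)^{q-t}$. Taking $t=j-1$ gives
\[
\dim[B^{(j-1)}]_j\ge\sum_{i=0}^jh_i\binom{q-i}{j-i}.
\]
By Lemma \ref{Sqfree}, the space $[B^{(j-1)}]_j$ is spanned by the $X_G$ with $|G|=j$. Such a monomial is zero unless $G$ lies in a member of $\cF$. This proves (3).
\end{proof}

For a subspace $P\subseteq k^m$, put $\St(P)=\{x\in k^m: xP\subseteq P\}$. For subspaces $P$ and $Q$, let $PQ$ be the span of all coordinatewise products.

\begin{thm}[\textbf{Mirandola--Z\'emor} {\cite[Theorem 3.3]{MZ}}]\label{Kneser}
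Let $k$ be any field. If $P,Q\subseteq k^m$ are nonzero subspaces, then $\dim PQ\ge\dim P+\dim Q-\dim\St(PQ)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Key}]
Let $z$ span $Z(\cF)$.

\smallskip\noindent
{\bf Claim 1.} $h_1\ge s$.

Call two members of $\cF$ adjacent if they share $q-1$ elements. The restriction of $z$ to a connected component of the resulting graph is a cycle, so the graph is connected. Order $\cF$ so that each member after the first is adjacent to an earlier one. Each of these members introduces at most one new vertex, so exactly $s$ of them introduce one. The vectors $p_F$ of these $s$ members and of the first member are linearly independent, as their supports show. Thus $\dim C^1\ge s+1$.

\smallskip\noindent
{\bf Claim 2.} $h_i\ge s$ for $1\le i\le q-1$.

Let $x\in\St(C^i)$. Then $x$ also stabilizes $C^{q-1}=C^iC^{q-1-i}$, and hence its orthogonal complement. This complement is $kz$ by Lemma \ref{Points}(1). As no coefficient of $z$ vanishes, $x$ is constant. Theorem \ref{Kneser} now gives $\dim C^i\ge\dim C^{i-1}+\dim C^1-1$, that is, $h_i\ge h_1\ge s$.

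\smallskip
Since $\sum_{i=1}^j\binom{q-i}{j-i}=\binom q{j-1}$, inequality \eqref{LB1} follows from Claim 2 and Lemma \ref{Points}(3). Also,
\[
|\cF|=\dim C^{q-1}+1=2+h_1+\cdots+h_{q-1}\ge(q-1)s+2,
\]
which is \eqref{LB2}.

We treat equality by induction on $q$. For $q=2$, a minimal cycle is a polygon. Let $q\ge3$, and suppose that equality holds in \eqref{LB2}. Then $h_{q-1}=s$, and Lemma \ref{Points}(2) gives $\sum_v\dim Z(\cF_v)\le q+s$. For each of the $q+s$ vertices $v$, the chain $z$ induces a cycle with full support on $\cF_v$. Hence each $Z(\cF_v)$ is spanned by this cycle, and $\cF_v$ is a minimal cycle.

We can therefore count through links, as in the classical McMullen--Perles--Walkup argument. Let $n_v$ be the number of vertices of $\cF_v$. Apply \eqref{LB2} to each $\cF_v$, and then \eqref{LB1} with $j=2$ to $\cF$:
\begin{align*}
q|\cF|=\sum_v|\cF_v|&\ge\sum_v\bigl((q-2)(n_v-q+1)+2\bigr)\\
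&=2(q-2)f_1(\cF)-(q+s)q(q-3)\\
&\ge2(q-2)\Bigl(\binom q2+sq\Bigr)-(q+s)q(q-3)=q\bigl((q-1)s+2\bigr).
\end{align*}
The two ends are equal. So $f_1(\cF)=\binom q2+sq$, and every $\cF_v$ attains equality in \eqref{LB2}. By induction all vertex links are spheres, and $\cF$ triangulates a connected closed manifold.

If $q=3$, its Euler characteristic is $(3+s)-(3+3s)+(2s+2)=2$, so it is a $2$-sphere. If $q\ge4$, we use Kalai's theorem \cite[Theorem 1.1]{Ka}: a connected closed triangulated $(q-1)$-manifold with $q+s$ vertices and $\binom q2+sq$ edges is a stacked sphere.
\end{proof}

\begin{remark}\label{Small}
In particular, for $q\ge2$ a nonzero cycle of $q$-sets has at least $q+1$ terms. It has exactly $q+1$ terms only if it is a multiple of the boundary of a simplex. We shall use this elementary fact repeatedly.
\end{remark}

\section{Complexes $\Delta$ with $e(k[\Delta])\ge\binom nc-5c+6$}

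We keep the notation $\Gamma$ and $\cN$. Our goal is now the following theorem.

\begin{thm}\label{Main2}
Let $k[\Delta]$ be Cohen--Macaulay. Then $\Delta$ is vertex decomposable in each of the following cases:
\begin{enumerate}
\item[(a)] $e(k[\Delta])\ge\binom nc-5c+6$;
\item[(b)] some element of $V$ lies in at most four antifacets.
\end{enumerate}
\end{thm}

Call $u\in V$ \textit{removable} if $\Delta_{V-u}$ is Cohen--Macaulay of the same dimension as $\Delta$. Let $c\ge2$. The Alexander dual of $\Delta_{V-u}$ on $V-u$ is $\link_\Gamma u$, whose ideal is generated in degrees at least $c-1$. So $u$ is removable if and only if this ideal has a $(c-1)$-linear resolution, that is,
\begin{equation}\label{Rem}
\tH_j\bigl((\link_\Gamma u)_W\bigr)=0\qquad\text{for all $j\ge c-2$ and all $W\subseteq V-u$.}
\end{equation}

It is known that a Cohen--Macaulay complex with $d\le2$ or $c\le2$ is vertex decomposable. For $d\le2$, see \cite{PB}. For $c\le1$, the complex is a simplex or the join of a simplex with the boundary of a simplex. For $c=2$, see \cite{ER}: here $\Gamma$ is the clique complex of a chordal graph, a simplicial vertex of this graph satisfies \eqref{Rem}, and one concludes by induction.

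In the next two lemmas we therefore assume that $k[\Delta]$ is Cohen--Macaulay and that $c,d\ge3$. In particular, $n\ge c+3$ and $\tH_{c-1}(\Gamma)=0$.

\begin{lemma}\label{Few}
If $v\in V$ lies in at most four antifacets, then some $u\ne v$ is removable.
\end{lemma}

\begin{proof}
Let $\cT=\{T\in\cN: v\notin T\}$, so that $|\cT|\le4$. Suppose first that some $u\ne v$ lies in no member of $\cT$. Then every face of $\link_\Gamma u$ with at least $c-1$ elements contains $v$. The terms of a nonzero cycle have no common vertex, so \eqref{Rem} holds.

We may thus assume that $\cT$ covers $V-v$, which has at least $c+2$ elements. Then $\Gamma_{V-v}$ has no face with $c+1$ elements, since the $c+1\ge4$ subsets of size $c$ of such a face would exhaust $\cT$. Call $u\ne v$ a \textit{center} if $Z(\cT_u)\ne0$.

\smallskip\noindent
{\bf Claim.} There is at most one center.

Let $u$ be a center. If $c\ge4$, then Remark \ref{Small} forces $c=4$ and places all of $\cT$ inside a set with $c+1$ elements, which is impossible. So $c=3$, and the graph $\cT_u$ contains a quadrangle or a triangle. In the first case, every element other than $u$ lies in at most two members of $\cT$ and so is not a center.

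In the second case, three members of $\cT$ lie in a $4$-set. The fourth member contains an element $w$ outside this set, and $w$ belongs to no other member. Thus $\cT_w$ is a single edge. For $u'\ne u,w$, the graph $\cT_{u'}$ consists of at most two edges avoiding $w$ and at most one edge containing $w$, so it has no cycle. This proves the claim.

\smallskip
Call a face $G$ of $\Gamma_{V-v}$ \textit{open} if $G+v\notin\Gamma$. The open faces form a basis of the chain complex of $\Gamma$ relative to the star of $v$, and they have at most $c$ elements. Let $T_1,\ldots,T_b$ be the open members of $\cT$. The star is acyclic and $\tH_{c-1}(\Gamma)=0$, so the relative boundaries of $T_1,\ldots,T_b$ are linearly independent. Hence there are open faces $R_1,\ldots,R_b$ with $c-1$ elements such that the matrix $M=([T_j:R_i])_{i,j}$ is nonsingular. After renumbering the $R_i$, its diagonal entries are nonzero. Write $T_i=R_i+w_i$.

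Let $u\in V\setminus\{v,w_1,\ldots,w_b\}$, and put
\[
J=\{i: u\in T_i\}=\{i: u\in R_i\}.
\]
If $i\in J$ and $j\notin J$, then $R_i\not\subset T_j$. Thus $M$ is block triangular, and its $J\times J$ block is nonsingular. This shows:
\begin{itemize}
\item[$(*)$] no nontrivial linear combination of the $T_j-u$ with $j\in J$ has a boundary whose coefficients vanish on all the $R_i-u$ with $i\in J$.
\end{itemize}

We can choose such a $u$ that is not a center. Indeed, $|V-v|\ge5$. If $b=|\cT|$, then any choice works by $(*)$. Otherwise $b\le3$, and we can avoid the center as well as $w_1,\ldots,w_b$.

Put $L=\link_\Gamma u$, and let $W\subseteq V-u$. If $v\notin W$, then $\dim L_W\le c-2$, and the $(c-2)$-dimensional faces of $L_W$ belong to $\cT_u$. They support no nonzero cycle, so \eqref{Rem} holds for $W$.

If $v\in W$, we compute the homology of $L_W$ relative to the star of $v$ in $L_W$. A basis of the relative chains consists of the sets $G-u\subseteq W$, where $G$ is an open face containing $u$. There are no such chains in dimension greater than $c-2$. In dimension $c-2$ the relative boundary map is injective by $(*)$. So \eqref{Rem} holds for this $W$ too.
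\end{proof}

\begin{lemma}\label{Many}
Suppose that $|\cN|\le5c-6$ and that every element of $V$ lies in at least five antifacets. Then some element of $V$ is removable.
\end{lemma}

\begin{proof}
Since $\binom{c+2}2>5c-6$ for all $c$, the complex $\Gamma$ has no face with $c+2$ elements. Let $t$ be the number of its faces with $c+1$ elements, and let $t_v$ be the number of these that contain $v$. Two such faces share at most one $c$-subset. So any $l$ of them contain at least $l(c+1)-\binom l2$ members of $\cN$. For $l=5$ this number is $5c-5$, hence $t\le4$.

\smallskip\noindent
{\bf Claim 1.} $t_v\le c-1$ for every $v$.

Otherwise $c\in\{3,4\}$, and there are $c$ such faces containing $v$. For these two values of $c$ we have $c(c+1)-\binom c2=5c-6$, so every member of $\cN$ lies in one of these faces. Each of them has only one $c$-subset avoiding $v$. Thus $v$ lies in at most four antifacets, contrary to the hypothesis.

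\smallskip\noindent
{\bf Claim 2.} $\tH_{c-2}(\link_\Gamma v)=0$ for some $v$.

The complex $\link_\Gamma v$ has $t_v$ faces with $c$ elements. By Claim 1 and Remark \ref{Small}, their boundaries are linearly independent. Hence
\[
\dim Z(\cN_v)=t_v+\dim\tH_{c-2}(\link_\Gamma v).
\]
Also $\dim Z(\cN)\le t$, because $\tH_{c-1}(\Gamma)=0$. Suppose that the claim fails. Lemma \ref{Points}(2), applied to $\cF=\cN$ with $q=c$, gives
\[
h_{c-1}\ge\bigl(t(c+1)+n\bigr)-ct\ge c+3.
\]
By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, if $h_i\le i+1$ for some $i\ge1$, then $h_l\le l+1$ for all $l\ge i$. Consequently $h_i\ge i+2$ for $1\le i\le c-1$. In particular, $h_1\ge3$ and $h_i\ge4$ for $2\le i\le c-2$. It follows that
\[
|\cN|\ge\dim C^{c-1}=h_0+\cdots+h_{c-1}\ge1+3+4(c-3)+(c+3)=5c-5,
\]
a contradiction.

\smallskip
Take $v$ as in Claim 2 and put $L=\link_\Gamma v$. We verify \eqref{Rem} for $v$. The complex $L$ has no nonzero cycles of dimension at least $c-1$. Let $z$ be a $(c-2)$-cycle of $L_W$. Then $z=\partial y$ for a chain $y$ of $L$, and $y$ has at most $c-1$ terms by Claim 1.

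Suppose that some $w\notin W$ occurs in a term of $y$. Since $w$ does not occur in $\partial y$, deleting $w$ from the terms of $y$ that contain it produces a nonzero cycle of $(c-1)$-sets with at most $c-1$ terms. This contradicts Remark \ref{Small}. So $y$ is a chain of $L_W$, and $z$ bounds there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We use induction on $n$, and may assume that $c,d\ge3$. Let $u$ be removable. On the ground set $V-u$, the complex $\Delta_{V-u}$ is Cohen--Macaulay of codimension $c-1$, and its antifacets are those of $\Delta$ that avoid $u$. If $u$ is a vertex, then $\link_\Delta u$ is Cohen--Macaulay of codimension $c$, and its antifacets are the sets $F-u$, where $F$ is an antifacet of $\Delta$ containing $u$. If $u$ is not a vertex, then $\Delta=\Delta_{V-u}$. It therefore suffices to find a removable $u$ for which the deletion, and the link if $u$ is a vertex, satisfy (a) or (b).

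If (b) holds for an element $v$, take $u\ne v$ from Lemma \ref{Few}. Then both complexes satisfy (b) for the same $v$.

If (b) fails, then (a) holds, and we take $u$ from Lemma \ref{Many}. The link has at most $5c-6$ antifacets. Since $u$ lies in at least five antifacets, the deletion has at most $5(c-1)-6$. So both satisfy (a).
\end{proof}

\begin{cor}\label{Cor}
Let $c\ge2$.
\begin{enumerate}
\item If $\Delta$ satisfies $(S_r)$ with $1\le r\le3$, and $e(k[\Delta])\ge\binom nc-(r+1)c+r$, then $\Delta$ is vertex decomposable.
\item If $e(k[\Delta])\ge\binom nc-5c+6$, then $(S_4)$, Cohen--Macaulayness, shellability and vertex decomposability are equivalent for $\Delta$. In particular, none of them depends on $k$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the ring $k[\Delta]$ is Cohen--Macaulay by Theorem \ref{Main1}. This suffices if $c=2$. If $c\ge3$, then $(r+1)c-r\le4c-3\le5c-6$, and Theorem \ref{Main2} applies. In (2), condition $(S_4)$ implies Cohen--Macaulayness by Theorem \ref{Main1}, since $5c-6\le5c-4$. Now apply Theorem \ref{Main2}.
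\end{proof}

The case $r=1$ of (1) is the main theorem of \cite{DNSVW}.

\section{Examples}

In this section $c,d\ge2$ are given, $n=c+d$, and $k$ is an arbitrary field. For a family $\cN$ that contains some but not all $c$-subsets of $V$, let $\Gamma(\cN)$ consist of $\cN$ and all sets with fewer than $c$ elements. Let $\Delta(\cN)$ be its Alexander dual. This complex has dimension $d-1$ and $|\cN|$ antifacets, and every element of $V$ is one of its vertices. By Proposition \ref{Dual}, it is Cohen--Macaulay if and only if $Z(\cN)=0$.

We first show that Theorem \ref{Main1} is sharp for every $r<d$.

\begin{exam}\label{Stacked}
Let $1\le r<d$. Start with the boundary of a $c$-simplex, and $r$ times replace a facet by the cone over its boundary with a new apex. The result is a stacked sphere with $c+r+1\le n$ vertices and $(r+1)c-r+1$ facets. Let $\cN$ be its set of facets.

For $j\ge c-1$, the group $\tH_j(\Gamma(\cN)_W)$ is nonzero exactly when $j=c-1$ and $W$ contains all $c+r+1$ vertices of the sphere. So $\Delta(\cN)$ satisfies $(S_r)$ and is not Cohen--Macaulay. Its multiplicity is $\binom nc-(r+1)c+r-1$.
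\end{exam}

For Theorem \ref{Main2} we use an iterated simplicial wedge, in the sense of \cite{PB}. Let $c\ge3$, and let $Y$ be a set of $c-2$ elements disjoint from $[5]$. For a family $\cM$ of triples, or of pairs, in $[6]$, put
\[
\cM^Y=\{(F-6)\cup Y: 6\in F\in\cM\}\cup\{F\cup(Y-x): 6\notin F\in\cM,\ x\in Y\}.
\]

\begin{lemma}\label{Wedge}
$Z(\cM^Y)=0$ if and only if $Z(\cM)=0$.
\end{lemma}

\begin{proof}
Write $*$ for the join of chains. A nonzero cycle on $\cM$ has the form $\partial(6*y)$, where $y\ne0$ is its part avoiding $6$. Then $\partial(Y*y)$ is a nonzero cycle on $\cM^Y$.

Conversely, a nonzero cycle on $\cM^Y$ has a term containing $Y-x$ for some $x\in Y$. Deleting $Y-x$ from all terms that contain it gives a nonzero cycle on a copy of $\cM$, with $x$ in place of $6$.
\end{proof}

If $\cM$ consists of ten triples and each element of $[6]$ lies in five of them, then $\cM^Y$ is a family of $5+5(c-2)=5c-5$ sets of size $c$. For $d\ge3$ we regard $[5]\cup Y$ as a subset of $V$.

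\begin{exam}\label{NotVD}
Let $c,d\ge3$. Consider the following family, which comes from the examples of Moriyama and Takeuchi \cite{MT}:
\[
\cM=\{123,\,124,\,125,\,134,\,136,\,245,\,256,\,346,\,356,\,456\}.
\]
Each of the pairs $15$, $16$, $23$, $26$, $35$ lies in only one triple. The five triples containing none of these pairs all contain $4$. Hence $Z(\cM)=0$. So $\Delta=\Delta(\cM^Y)$ is Cohen--Macaulay over every field, and its multiplicity is $\binom nc-5c+5$.

We show that $\Delta$ is not vertex decomposable. Links of vertex decomposable complexes are vertex decomposable \cite{PB}. Passing to the link of $V\setminus([5]\cup Y)$, we may assume that $V=[5]\cup Y$. By \eqref{Rem}, a removable vertex $u$ satisfies $Z((\cM^Y)_u)=0$.

Each graph $\cM_u$ has five edges on at most five vertices, so it contains a cycle. Thus no vertex is removable when $c=3$. Let $c>3$. For $u\in[5]$ we have $(\cM^Y)_u=(\cM_u)^Y$, so $u$ is not removable by Lemma \ref{Wedge}. The deletion of $x\in Y$ is $\Delta(\cM^{Y-x})$, which is not vertex decomposable by induction on $c$.
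\end{exam}

Thus the bound in Theorem \ref{Main2}(a) is sharp. Since $5c-5\le(r+1)c-r$ for $r\ge4$, Corollary \ref{Cor}(1) fails for every $r\ge4$. In the case $c=d=3$, every vertex of this example lies in five antifacets, so Theorem \ref{Main2}(b) is sharp as well.

The two main theorems and Examples \ref{Stacked} and \ref{NotVD} combine as follows.

\begin{cor}
Let $c,d\ge3$ and $1\le r<d$. Among the $(d-1)$-dimensional complexes on $[c+d]$ that satisfy $(S_r)$, the least number of antifacets is
\begin{enumerate}
\item $(r+1)c-r+1$ for those that are not Cohen--Macaulay;
\item $\min\{(r+1)c-r+1,\ 5c-5\}$ for those that are not vertex decomposable.
\end{enumerate}
\end{cor}

Finally, dependence on the field begins at the same number $5c-5$.

\begin{exam}
Let $c,d\ge3$, and let $\cM$ be the set of ten triangles of the six-vertex real projective plane. Each vertex lies in five of them, and $Z(\cM)=0$ if and only if $\chara k\ne2$. So $\Delta(\cM^Y)$ has $5c-5$ antifacets and is Cohen--Macaulay exactly when $\chara k\ne2$. In particular, it is not shellable.

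Hence, when $\chara k\ne2$, the bound in Theorem \ref{Main2}(a) cannot be improved even if one asks only for shellability. We do not determine the corresponding bound for shellability in characteristic $2$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Ba}
D.~Barnette, \textit{Graph theorems for manifolds}, Israel J. Math. \textbf{16} (1973), 62--72.

\bibitem{BH}
W.~Bruns and J.~Herzog, \textit{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CJT}
J.~Cruickshank, B.~Jackson and S.~Tanigawa, \textit{Global rigidity of triangulated manifolds}, arXiv:2204.02503.

\bibitem{DNSVW}
A.~Dochtermann, R.~Nair, J.~Schweig, A.~Van Tuyl and R.~Woodroofe, \textit{Simplicial complexes with many facets are vertex decomposable}, arXiv:2403.07316.

\bibitem{ER}
J.~A.~Eagon and V.~Reiner, \textit{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

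\bibitem{Fo}
A.~Fogelsanger, \textit{The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem{Ka}
G.~Kalai, \textit{Rigidity and the lower bound theorem 1}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem{KX}
K.~Karu and E.~Xiao, \textit{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

\bibitem{MZ}
D.~Mirandola and G.~Z\'emor, \textit{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937; arXiv:1501.06419.

\bibitem{MT}
S.~Moriyama and F.~Takeuchi, \textit{Incremental construction properties in dimension two---shellability, extendable shellability and vertex decomposability}, Discrete Math. \textbf{263} (2003), 295--296.

\bibitem{PB}
J.~S.~Provan and L.~J.~Billera, \textit{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

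\bibitem{Ta}
T.-S.~Tay, \textit{Lower-bound theorems for pseudomanifolds}, Discrete Comput. Geom. \textbf{13} (1995), 203--216.

\bibitem{TY1}
N.~Terai and K.~Yoshida, \textit{Stanley--Reisner rings with large multiplicities are Cohen--Macaulay}, J. Algebra \textbf{301} (2006), 405--421.

\bibitem{TY2}
N.~Terai and K.~Yoshida, \textit{A note on Cohen--Macaulayness of Stanley--Reisner rings with Serre's condition $(S_2)$}, Comm. Algebra \textbf{36} (2008), 464--477.

\bibitem{Ya}
K.~Yanagawa, \textit{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000), 630--645.

\end{thebibliography}
\end{document}
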